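\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathsf Z}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title[A Short Proof of Vanishing MPCs]{A Short Proof of Vanishing MPCs
under Risk Preference Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Song, and Toda show that the asymptotic marginal propensity to consume
(MPC) is zero if risk aversion can fall next period, or if an irreducible
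matrix built from discount factors and returns has spectral radius at least
one. Their proof follows the iterates of two nonlinear operators. We prove the
full theorem without iterating anything. One application of Fatou's lemma to
the Euler inequality shows that a nonvanishing MPC forces a strict linear
inequality, and each of the two hypotheses contradicts it. The proof takes
about a page and applies to every increasing feasible policy that satisfies the
Euler inequality. It also shows that the MPC vanishes when risk aversion can
fall after any finite number of periods.
\end{abstract}

\maketitle

\section{Introduction}

Saving rates rise with lifetime income \citep{dynan2004}, and consumption is
less concentrated at the top than wealth. The second fact is out of reach for
models in which the rich consume at least a fixed fraction of their wealth
\citep{hu2026}. It is therefore useful to know when the ratio of consumption to
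wealth tends to zero. The limit of this ratio is called the asymptotic marginal
propensity to consume (MPC).

\citet{mst2025}, henceforth MST, study this question when relative risk
aversion follows a Markov chain. Their main result, Theorem~3.1, gives two
sufficient conditions for a zero asymptotic MPC. The first is that risk
aversion may decline in the next period. The second is a spectral radius
condition.

The existing proof is indirect. It bounds the optimal policy by the iterates of
the time iteration operator, which requires that operator to be monotone and
its iterates to converge. It then bounds the slopes of these iterates by the
orbit of a nonlinear map on vectors, through a lemma with three cases (MST,
Lemma~C.1). Finally, it needs that orbit to diverge, and for this it imports
Lemmas~15--16 of \citet{ma2021} (MST, Lemma~C.2).

In this paper, we work with the optimal policy itself, and none of these steps
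is needed. Let $\gamma$ be current risk aversion, and let $x(z)$ be the lower
limit, as wealth $w$ grows, of $w^\gamma$ times marginal utility in state $z$.
The asymptotic MPC at the current state is zero exactly when $x$ is infinite
there. If it is finite, the agent consumes a fixed share of wealth along some
sequence of wealth levels, and the Euler inequality yields
\begin{equation}\label{eq:intro}
  (Kx)(z)<x(z)
\end{equation}
for an explicit nonnegative matrix $K$. Under the first condition of MST, the
left side is infinite. Under the second, \eqref{eq:intro} pushes a spectral
radius below one. Both are contradictions, and the proof ends there. The only
theorem it invokes is Fatou's lemma.

\subsection*{Related Literature}

The theorem and the model are due to MST, who build on the treatment of optimal
savings in \citet{li2014} and \citet{ma2020}. With constant risk aversion,
\citet{carroll2004} observed that the asymptotic MPC can be zero, and
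\citet{ma2021} found the spectral radius condition and proved it by time
iteration; see also \citet{ma2022}. \citet{ma2025} obtain zero asymptotic MPCs
and power-law consumption from a related difference in curvature, between the
utilities of wealth and consumption. The proof of MST, modeled on that of
\citet{ma2021}, is the only earlier proof of the full theorem that we know.

The ingredients of our argument have precedents. \citet{ma2021} pass to the
limit in the Euler equation of the optimal policy as a heuristic, assuming that
the asymptotic MPC exists and that limits and expectations commute. MST apply
Fatou's lemma to the rescaled Euler equation for one step of time iteration.
Using lower limits to avoid proving convergence is familiar from
\citet{barles1987}. That a positive vector with $Gy<y$ forces the spectral
radius of $G\ge0$ below one is the classical bound of \citet{collatz1942},
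whose short proof we include. Our contribution is to take the lower limit at
the optimal policy and keep only the strict linear inequality \eqref{eq:intro}.
This makes both iterations unnecessary, even when the spectral radius is
exactly one.

Section~\ref{s:opt} describes the savings problem. Section~\ref{s:asym} states
the theorem and an extension. Appendix~\ref{s:proof} contains the whole proof
of the theorem, and Appendix~\ref{s:proof2} proves the extension.

\section{Optimality Conditions}\label{s:opt}

\subsection{Problem Statement}

Let $\{Z_t\}$ be a Markov chain on a finite set $\ZZ$ with transition matrix
$P$. Let $\{\varepsilon_t\}$ be {\sc iid} with distribution $\pi$ and
independent of $\{Z_t\}$. The discount factor $\beta_t$, gross return $R_t$,
and nonfinancial income $Y_t$ are nonnegative measurable functions of
$(Z_{t-1},Z_t,\varepsilon_t)$, and $Y_t>0$ almost surely.\footnote{Positivity
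of income follows from Assumption~2.2 of MST. We need no other part of that
assumption.} An agent with period utility $u(c_t,Z_t)$ chooses consumption
subject to
\[
  w_{t+1}=R_{t+1}(w_t-c_t)+Y_{t+1},\qquad 0\le c_t\le w_t.
\]
Relative risk aversion in state $z$ is $\gamma(z)>0$, so that marginal utility
is $u'(c,z)=c^{-\gamma(z)}$. Hats mark next period's variables. We write
$\EE_z$ for expectation given $Z=z$, and $\PP_{(z,\hat z)}$ for probability
given $(Z,\hat Z)=(z,\hat z)$.

\subsection{The Euler Inequality}

Fix a consumption function $c\colon(0,\infty)\times\ZZ\to(0,\infty)$, and denote
its marginal utility by
\[
  h(w,z):=c(w,z)^{-\gamma(z)}.
\]

\begin{assumption}\label{a:c}
The function $c$ is (weakly) increasing in $w$. For all $(w,z)$, we have
$c(w,z)\le w$ and
\begin{equation}\label{eq:euler}
  h(w,z)\ge\EE_z\,\hat\beta\hat R\,
  h\big(\hat R(w-c(w,z))+\hat Y,\hat Z\big).
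\end{equation}
\end{assumption}

The optimal consumption function $c^*$ of MST satisfies Assumption~\ref{a:c} by
definition. They define it as the solution, within a class of increasing
functions with $0<c(w,z)\le w$, of the equation that sets $h(w,z)$ equal to the
larger of $u'(w,z)$ and the right side of \eqref{eq:euler}. Our results hold for
every $c$ satisfying Assumption~\ref{a:c}, so they do not depend on how $c^*$ is
constructed or on its uniqueness.

\section{Asymptotic Properties of Consumption}\label{s:asym}

\subsection{A One-State Heuristic Example}

The following calculation, a special case of the heuristic in \citet{ma2021},
serves only as motivation. Let $\beta$, $R$, and $\gamma$ be positive
constants, and suppose that $c(w)\approx aw$ for large $w$, where $0<a<1$. Next
period's wealth is about $R(1-a)w$, so \eqref{eq:euler} becomes
\[
  \beta R^{1-\gamma}\le(1-a)^\gamma<1.
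\]
Thus $\beta R^{1-\gamma}\ge1$ leaves no room for such an $a$. We never had to
solve for $a$. It was enough that the share saved, $1-a$, is below one, and the
general proof uses nothing more.

\subsection{Setups}

For $\theta\in\mathbb R$, define the matrix $K(\theta)$ with entries
\begin{equation}\label{eq:K}
  K_{z\hat z}(\theta):=P(z,\hat z)\int
  \beta(z,\hat z,\varepsilon)R(z,\hat z,\varepsilon)^{\theta}\,
  \pi(\mathrm d\varepsilon)\in[0,\infty].
\end{equation}
As in \citet{ma2021}, we set $0\cdot\infty=0$ and read $\beta R^\theta$ as zero
when $\beta R=0$. Hence
\begin{equation}\label{eq:pos}
  K_{z\hat z}(\theta)>0\iff
  P(z,\hat z)>0\ \text{ and }\ \PP_{(z,\hat z)}(\hat\beta\hat R>0)>0.
\end{equation}

Following MST, label the states $z_{ij}$, with $1\le i\le N$ and $1\le j\le M$,
and assume that
\[
  P(z_{ij},z_{\ell k})=\bar p_{i\ell}\,\tilde p_{jk},\qquad
  \gamma(z_{ij})=\gamma_i,\qquad 0<\gamma_1<\dots<\gamma_N,
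\]
where $(\bar p_{i\ell})$ and $(\tilde p_{jk})$ are transition matrices. Their
$M\times M$ matrix $G_i$ is the $i$-th diagonal block of $K(1-\gamma_i)$:
\[
  G_i(j,k):=K_{z_{ij}z_{ik}}(1-\gamma_i).
\]
It is \emph{irreducible} if no nonempty proper subset $J$ of $\{1,\dots,M\}$
has $G_i(j,k)=0$ for all $j\in J$ and $k\notin J$. Its spectral radius $r(G_i)$
is the largest modulus of an eigenvalue. We allow infinite entries, in which
case $r(G_i):=\infty$.

\subsection{Vanishing Asymptotic MPCs}\label{ss:main}

Taking $c=c^*$ in the next result gives Theorem~3.1 of MST.

\begin{theorem}[Vanishing asymptotic MPCs]\label{t:main}
Let Assumption~\ref{a:c} hold, and let $i\in\{1,\dots,N\}$ satisfy one of the
following:
\begin{enumerate}
  \item\label{c1} $\sum_{\ell<i}\bar p_{i\ell}>0$, and
  $\PP_{(z,\hat z)}(\hat\beta\hat R>0)>0$ for all $z,\hat z\in\ZZ$;
  \item\label{c2} $G_i$ is irreducible and $r(G_i)\ge1$.
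\end{enumerate}
Then $c(w,z_{ij})/w\to0$ as $w\to\infty$, for every $j\in\{1,\dots,M\}$.
\end{theorem}

\begin{remark}
MST also list $\bar p_{ii}>0$ in condition~\eqref{c2}. This is automatic,
because $G_i=0$ when $\bar p_{ii}=0$.
\end{remark}

\subsection{Delayed Declines in Risk Aversion}\label{ss:delay}

The same argument shows that the decline in risk aversion need not come in the
next period. Write $z\to\hat z$ when the equivalent conditions in
\eqref{eq:pos} hold. Call $z'$ \emph{accessible} from $z$ if a finite chain of
such arrows leads from $z$ to $z'$.

\begin{proposition}[Power bound on consumption]\label{p:delay}
If Assumption~\ref{a:c} holds and $z'$ is accessible from $z$, then
\[
  c(w,z)=O\big(w^{\gamma(z')/\gamma(z)}\big)\qquad\text{as }w\to\infty.
\]
In particular, the asymptotic MPC at $z$ is zero if $\gamma(z')<\gamma(z)$.
\end{proposition}

Consequently, ruling out an immediate decline in risk aversion does not
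guarantee a positive asymptotic MPC. The next example shows that Theorems~3.3
and~3.5 of MST, which are complements to their main theorem, need an additional
hypothesis on later transitions.

\begin{example}[A rise followed by a fall]
Let $N=3$, $M=1$, $\gamma_i=i$, $\beta=1/2$, and $R=Y=1$, and write $i$ for
$z_{i1}$. Take $\bar p_{11}=\bar p_{31}=1$, $\bar p_{22}=p$, and
$\bar p_{23}=1-p$, where $0\le p<1$. The standing assumptions of MST hold, since
$r(K(1))=1/2$. At state~$2$, risk aversion cannot fall next period and
$r(G_2)=p/2<1$. Their Theorem~3.3 (for $p=0$) and Theorem~3.5 (for $p>0$) would
then give the positive asymptotic MPC $1-\sqrt{p/2}$. However, next period's
wealth is at most $w+1$, and $h(w,1)\ge1/w$. Two uses of \eqref{eq:euler} give
\[
  h(w,3)\ge\frac1{2(w+1)}\qquad\text{and}\qquad
  h(w,2)\ge\frac{1-p}{4(w+2)}.
\]
Hence $c^*(w,2)\le2\sqrt{(w+2)/(1-p)}$, and the asymptotic MPC is zero.
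\end{example}

\appendix

\section{Proof of the Section~\ref{ss:main} Result}\label{s:proof}

Given $\gamma>0$, put $K:=K(1-\gamma)$ and
\[
  x(z):=\liminf_{w\to\infty}w^\gamma h(w,z)\in[0,\infty].
\]
Since $c(w,z)\le w$, we have $w^\gamma h(w,z)\ge w^{\gamma-\gamma(z)}$.
Therefore
\begin{equation}\label{eq:x}
  x(z)\ge1\ \text{ if }\gamma(z)=\gamma,\qquad
  x(z)=\infty\ \text{ if }\gamma(z)<\gamma.
\end{equation}
If $\gamma(z)=\gamma$, then $w^\gamma h(w,z)=(w/c(w,z))^\gamma$, so
$c(w,z)/w\to0$ if and only if $x(z)=\infty$.

\begin{lemma}\label{l:key}
If $\gamma(z)=\gamma$ and $x(z)<\infty$, then $(Kx)(z)<x(z)$.
\end{lemma}

\begin{proof}
Choose $w_n\to\infty$ with $w_n^\gamma h(w_n,z)\to x(z)$. Then $c(w_n,z)/w_n$
tends to $x(z)^{-1/\gamma}>0$, so there is an $s\in(0,1)$ with
$w_n-c(w_n,z)\le sw_n$ for all large $n$. Put $\hat w_n:=s\hat Rw_n+\hat Y$.
Because $h$ is decreasing in wealth, \eqref{eq:euler} gives, for these $n$,
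\begin{equation}\label{eq:scaled}
  w_n^\gamma h(w_n,z)\ge\EE_z\left[\hat\beta\hat R
  \left(\frac{w_n}{\hat w_n}\right)^{\gamma}
  \hat w_n^\gamma h(\hat w_n,\hat Z)\right].
\end{equation}
The integrand is nonnegative. Where $\hat R>0$, we have $\hat w_n\to\infty$ and
$w_n/\hat w_n\to1/(s\hat R)$, so its lower limit is at least
$s^{-\gamma}\hat\beta\hat R^{1-\gamma}x(\hat Z)$. Where $\hat R=0$, this bound
is zero and holds trivially. By Fatou's lemma,
\begin{equation}\label{eq:fatou}
  x(z)\ge s^{-\gamma}\,\EE_z\,\hat\beta\hat R^{1-\gamma}x(\hat Z)
  =s^{-\gamma}(Kx)(z).
\end{equation}
Since $0<x(z)<\infty$ and $s<1$, we get $(Kx)(z)\le s^\gamma x(z)<x(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\gamma=\gamma_i$ and $y_j:=x(z_{ij})\in[1,\infty]$. We must show that
$J:=\{j:y_j<\infty\}$ is empty. Suppose it is not. By Lemma~\ref{l:key},
\begin{equation}\label{eq:sub}
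  (G_iy)_j\le(Kx)(z_{ij})<y_j<\infty\qquad\text{for all }j\in J.
\end{equation}

\emph{Condition~\eqref{c1}.} Take $j\in J$, and choose $\ell<i$ and $k$ with
$\bar p_{i\ell}\tilde p_{jk}>0$. Then $K_{z_{ij}z_{\ell k}}>0$ by
\eqref{eq:pos}, and $x(z_{\ell k})=\infty$ by \eqref{eq:x}. Thus
$(Kx)(z_{ij})=\infty$, contradicting \eqref{eq:sub}.

\emph{Condition~\eqref{c2}.} By \eqref{eq:sub}, $G_i(j,k)=0$ whenever $j\in J$
and $k\notin J$, so irreducibility gives $J=\{1,\dots,M\}$. As $y\ge1$,
\eqref{eq:sub} also shows that every entry of $G_i$ is finite. Let
$G_iv=\lambda v$ with $v\ne0$. Scale $v$ so that $|v_k|\le y_k$ for all $k$,
with equality at some index $j$. Then
\[
  |\lambda|\,y_j=|(G_iv)_j|\le(G_iy)_j<y_j.
\]
Hence every eigenvalue has modulus below one, contradicting $r(G_i)\ge1$.
\end{proof}

\section{Proof of the Section~\ref{ss:delay} Result}\label{s:proof2}

\begin{proof}[Proof of Proposition~\ref{p:delay}]
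Define $K$ and $x$ as in Appendix~\ref{s:proof}, with $\gamma=\gamma(z')$. In
Lemma~\ref{l:key}, the hypotheses on the state served only to make $s<1$ and
the final inequality strict. Savings never exceed wealth, so \eqref{eq:scaled}
and \eqref{eq:fatou} hold with $s=1$ at every state, along a sequence attaining
the lower limit there. Thus $x\ge Kx$. By \eqref{eq:pos}, if $x$ is positive at
the head of an arrow, it is positive at the tail. Since $x(z')\ge1$ by
\eqref{eq:x}, following the chain backward gives $x(z)>0$. So there is a
$\delta>0$ with $w^{\gamma(z')}c(w,z)^{-\gamma(z)}\ge\delta$ for all large $w$,
which is the claim.
\end{proof}

\end{document}
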